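\documentclass[aps,pra,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Local shear viscosity of a trapped universal Fermi gas without a cutoff radius}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that cloud-averaged measurements on a harmonically trapped, resonantly interacting Fermi gas determine its {\it local} shear viscosity, with no cutoff radius and no calculation of the dilute corona. We describe the corona by the full linearized Boltzmann equation and allow any hydrodynamic core, normal or superfluid. In linear response, we prove that the measured viscosity integral is the sum of a convergent core term and a function of one variable, the central fugacity times $k_BT/\hbar\bar\omega$. The remainder is explicitly bounded and vanishes for large clouds. The corona therefore cancels between clouds with equal values of this variable. Finally, we obtain a closed-form inversion for the local viscosity, with an error bound, which applies through the superfluid transition.
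\end{abstract}

\maketitle

The shear viscosity of a quantum fluid is a sensitive probe of the excitations that carry its momentum. Near the superfluid transition temperature $T_c$, strongly interacting fluids come close to the conjectured lower bound on the ratio of viscosity to entropy density~\cite{Kovtun}. Below $T_c$, the viscosity may fall, as fermionic excitations freeze out, or rise, as phonons acquire long mean free paths. To distinguish these behaviors, one needs the viscosity as a function of the local thermodynamic state.

An atomic Fermi gas at a Feshbach resonance, the unitary or universal Fermi gas (UFG), is well suited to this problem~\cite{OHara,Cao}. Its shear viscosity $\eta=\alpha_S\,\hbar n$ depends on one universal function $\alpha_S(\theta)$ of the reduced temperature $\theta=T/T_F(n)$. In a harmonic trap, however, experiments measure a cloud average $\langle\alpha_S\rangle$. The Navier-Stokes expression for this average, $\int d^3\mathbf r\,\eta/(N\hbar)$, diverges, because $\eta$ is independent of density in the dilute corona~\cite{Kavoulakis,BruunSmith}.

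Joseph, Elliott, and Thomas~\cite{Joseph} extracted $\alpha_S(\theta)$ through $T_c$ by cutting off the integral at the rms cloud radius and inverting the data iteratively, with $\alpha_S$ constrained to be monotonic. The error caused by the cutoff is unknown. Other treatments regulate the integral with a local relaxation time~\cite{Nikuni,BruunSmith}. The most complete analyses use anisotropic fluid dynamics, a moment closure that has been tested numerically against the Boltzmann equation~\cite{BluhmSchaefer}. They fit a polynomial in the density above $T_c$~\cite{BluhmHou} and an exponential form below $T_c$~\cite{HouSchaefer}. Bluhm and Sch\"afer pointed out that a hydrodynamic core could instead be joined to a Boltzmann corona, but that one would have to establish independence of the joining prescription~\cite{BluhmSchaefer}. Box potentials avoid the corona~\cite{Wang,LiScience,LiHuang}, although $\eta$ must then be separated from heat conduction.

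We show here that the corona can be eliminated from harmonic-trap data. Its contribution depends on the atom number and the temperature only through one combination, while the contribution of the core depends on a different one. We prove this separation in linear response for the full Boltzmann collision operator, independently of the joining prescription. We then invert the core contribution exactly. No moment closure, fitting function, or monotonicity constraint is used, and the thermal conductivity and superfluid density need not be known.

We consider a 50-50 spin mixture in a trap with frequencies $\omega_x,\omega_y,\omega_z$ and geometric mean $\bar\omega$. Let $q=\mu/k_BT$ be the local scaled chemical potential, $z=e^q$ the fugacity, and $\lambda$ the thermal wavelength. Scale invariance gives
\begin{equation}
\eta=\hbar\,\lambda^{-3}\,h(q),\qquad n=\lambda^{-3}f(q).
\end{equation}
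Then $\alpha_S=h/f$ and $\theta=[8/(3\sqrt\pi f)]^{2/3}$, with $f$ known from the measured equation of state~\cite{Ku}. As $z\to0$, $h$ tends to the two-body value $h_\infty$. In the lowest variational approximation, $h_\infty\simeq15\pi/(8\sqrt2)$, i.e., $\alpha_S\simeq2.77\,\theta^{3/2}$~\cite{BruunSmith}. An equilibrium cloud is specified by its central value $q_0$ and by
\begin{equation}
\Lambda\equiv\frac{k_BT}{\hbar\bar\omega}.
\end{equation}
These two parameters are varied independently by changing $N$ and $T$.

To define $\langle\alpha_S\rangle$ directly in terms of an observable, we switch on a weak potential $-\varepsilon\,mxy$ at $t=0$. This excites the scissors mode~\cite{Scissors}, of frequency $\Omega=(\omega_x^2+\omega_y^2)^{1/2}$. At one chosen time, $0<\Omega t\le\pi$, we write the linear response as
\begin{eqnarray}
\frac{\langle xy\rangle}{\varepsilon}&=&\frac{\langle x^2+y^2\rangle}{\Omega^2}\,(1-\cos\Omega t)\nonumber\\
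&&-\frac{2\hbar\langle\alpha_S\rangle}{m\Omega^3}\,(\sin\Omega t-\Omega t\cos\Omega t).
\label{eq:def}
\end{eqnarray}
The coefficient $\langle\alpha_S\rangle$ defined in this way is always finite. To first order in $\eta$, it would equal $\int d^3\mathbf r\,\eta/(N\hbar)$ if hydrodynamics held everywhere. The same coefficient is measured by the aspect ratio of a cloud released from a weakly deformed spherical trap~\cite{Supp}.

We make three assumptions, which are stated precisely in the supplemental material. (i) The linearized dynamics conserves atom number and momentum, obeys Onsager reciprocity, and does not increase the free energy. (ii) Outside a surface on which the fugacity has a small value $z_*$, the gas obeys the Boltzmann equation with the unitary cross section. We call the region inside this surface the core. (iii) The collisional interior is hydrodynamic: when shear is applied to it alone, it responds with the local viscosity $\eta$. Nothing further is assumed about the core or about the interface.

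In units of $\bar\omega$, the collision rate in the dilute gas is of order $\Lambda z$. The hydrodynamic limit is therefore $\gamma_*\equiv\Lambda z_*\to\infty$. We may take, for example, $z_*=\Lambda^{-1/2}$, so that the matching surface becomes both classical and strongly collisional. Our main result is
\begin{equation}
G\equiv\frac{N\langle\alpha_S\rangle}{\Lambda^3}=\Phi(q_0)+G_B(\Lambda e^{q_0})+\Delta,
\label{eq:main}
\end{equation}
where the core term is the convergent integral
\begin{equation}
\Phi(q_0)=\frac{2}{\sqrt\pi}\int_0^\infty du\,u^{1/2}\,[\,h(q_0-u)-h_\infty].
\label{eq:Phi}
\end{equation}
The corona term $G_B$ is the value of $G$ for a purely classical Boltzmann gas. For a given trap shape and observation time, it is a function of $\gamma_0\equiv\Lambda e^{q_0}$ alone. It contains all of the nonhydrodynamic physics, and it is independent of $z_*$.

For every $\kappa>0$, the remainder obeys
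\begin{equation}
|\Delta|\le C\,\big(\delta_{\rm NS}+\gamma_*^{-1/2+\kappa}\big).
\label{eq:err1}
\end{equation}
Here, $\delta_{\rm NS}\to0$ is the error of the Navier-Stokes response in assumption (iii). When the stress in the core relaxes locally, as in kinetic theory or in two-fluid hydrodynamics with a stress relaxation time, we obtain the stronger bound
\begin{equation}
|\Delta|\le C\,\gamma_*^{-1+\kappa}.
\label{eq:err2}
\end{equation}
Apart from the arbitrarily small exponent $\kappa$, this is the order of the Knudsen number at the matching surface.

The reason for Eq.~\ref{eq:main} is that the corona of a degenerate cloud is itself a classical gas. Its density profile is the tail of a gaussian with amplitude $e^{q_0}$, whatever the state of the core. The flow there departs strongly from the ideal scaling solution, and it could in principle feel the core through sound, heat flow, or fast atoms. The proof shows that this disturbance is screened by the intervening collisional gas.

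We now use Eq.~\ref{eq:main} to remove the corona. Two clouds with the same $\gamma_0$ satisfy
\begin{equation}
G_1-G_2=\Phi(q_{01})-\Phi(q_{02})+\Delta_1-\Delta_2 .
\label{eq:pair}
\end{equation}
Each pair thus measures an increment of $\Phi$, and $G_B$ never has to be evaluated. Different increments may be measured at different $\gamma_0$. By contrast, a sequence with one atom number at each temperature gives only the sum $\Phi+G_B$ along a curve. This is why Ref.~\cite{Joseph} required an additional hypothesis about the corona.

As an example, the normal-phase viscosity is often written as $\eta=\hbar h_\infty\lambda^{-3}+\alpha_2\,\hbar n$. The coefficient of $\hbar n$ is about $0.25$ in the trap analysis of Ref.~\cite{BluhmHou}, and $0.45(4)$ in the box experiment of Ref.~\cite{LiHuang}. For this form, $\Phi=\alpha_2N/\Lambda^3$. Up to the remainders, a single pair of clouds then gives
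\begin{equation}
\alpha_2=\frac{G_1-G_2}{N_1/\Lambda_1^3-N_2/\Lambda_2^3}.
\end{equation}

In general, Eq.~\ref{eq:Phi} is an Abel equation, and no functional form is needed. Let $\bar h_d(q)$ be the average of $h$ over a triangular window of half-width $d$ centered on $q$. We find the exact relation
\begin{equation}
\bar h_d(q)=h_\infty+\frac{1}{\sqrt\pi\,d^{3/2}}\int_{-1}^\infty\! ds\,D(s)\,[\Phi(q-sd)-\Phi(q)],
\label{eq:inv}
\end{equation}
where, with $s_+^{-1/2}\equiv0$ for $s\le0$,
\begin{equation}
D(s)=(s+1)_+^{-1/2}-2\,s_+^{-1/2}+(s-1)_+^{-1/2}.
\end{equation}
Only the measured increments of $\Phi$ enter. Suppose that they are known to within $\delta$, including the remainders in Eq.~\ref{eq:pair}, and that $|h'|\le h'_m$. The estimate $h_{\rm est}$ obtained from Eq.~\ref{eq:inv} then satisfies
\begin{equation}
|h_{\rm est}(q)-h(q)|\le\frac{3.58\,\delta}{d^{3/2}}+\frac{h'_m\,d}{3}.
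\label{eq:inverr}
\end{equation}
For the best choice of $d$, the error is below $1.7\,(h'_m)^{3/5}\delta^{2/5}$. This bound permits a discontinuous slope at $T_c$. It also permits an upturn of $\alpha_S$ at low temperature, which a monotonic inversion excludes by construction.

The supplemental material also treats large-amplitude expansion, as used in Ref.~\cite{Joseph}. There we obtain the same separation for the mean square radii, but only under an additional assumption of finite signal speed. We have not proved it for the nonlinear Boltzmann equation.

Our result is asymptotic, and we have not evaluated the constants $C$. The bounds also do not include the corrections to the Boltzmann equation, of relative order $z_*$, which are dropped in assumption (ii). In practice, the gas must remain collisional out to small fugacity, so that $\Omega\eta/P\simeq2.1\,\hbar\Omega/(z\,k_BT)\ll1$ for some $z\ll1$, with $P$ the pressure. At $k_BT=0.2\,(3N)^{1/3}\hbar\bar\omega$, this parameter is $0.6/z$ for the tight trap of Ref.~\cite{Joseph} with $N=2\times10^5$. Those data are outside the asymptotic regime, and we extract no new values from them. For a spherical trap with $N=10^6$, the parameter is $0.1/z$, and it decreases as $N^{-1/3}$. The approach to the limit can be tested experimentally, since the increments in Eq.~\ref{eq:pair} must become independent of both $\gamma_0$ and the observation time.

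In this limit, the local viscosity on both sides of $T_c$ is fixed by the second moments of trapped clouds, the equation of state, and the two-body constant $h_\infty$.

\begin{thebibliography}{99}
\bibitem{Kovtun} P. K. Kovtun, D. T. Son, and A. O. Starinets, Phys. Rev. Lett. {\bf 94}, 111601 (2005).
\bibitem{OHara} K. M. O'Hara {\it et al.}, Science {\bf 298}, 2179 (2002).
\bibitem{Cao} C. Cao {\it et al.}, Science {\bf 331}, 58 (2011).
\bibitem{Kavoulakis} G. M. Kavoulakis, C. J. Pethick, and H. Smith, Phys. Rev. A {\bf 57}, 2938 (1998).
\bibitem{BruunSmith} G. M. Bruun and H. Smith, Phys. Rev. A {\bf 75}, 043612 (2007).
\bibitem{Joseph} J. A. Joseph, E. Elliott, and J. E. Thomas, Phys. Rev. Lett. {\bf 115}, 020401 (2015); arXiv:1410.4835.
\bibitem{Nikuni} T. Nikuni and A. Griffin, Phys. Rev. A {\bf 69}, 023604 (2004).
\bibitem{BluhmSchaefer} M. Bluhm and T. Sch\"afer, Phys. Rev. Lett. {\bf 116}, 115301 (2016).
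\bibitem{BluhmHou} M. Bluhm, J. Hou, and T. Sch\"afer, Phys. Rev. Lett. {\bf 119}, 065302 (2017).
\bibitem{HouSchaefer} J. Hou and T. Sch\"afer, arXiv:2105.05284.
\bibitem{Wang} X. Wang, X. Li, I. Arakelyan, and J. E. Thomas, Phys. Rev. Lett. {\bf 128}, 090402 (2022).
\bibitem{LiScience} X. Li {\it et al.}, Science {\bf 375}, 528 (2022).
\bibitem{LiHuang} X. Li, J. Huang, and J. E. Thomas, arXiv:2402.14104.
\bibitem{Ku} M. J. H. Ku, A. T. Sommer, L. W. Cheuk, and M. W. Zwierlein, Science {\bf 335}, 563 (2012).
\bibitem{Scissors} D. Gu\'ery-Odelin and S. Stringari, Phys. Rev. Lett. {\bf 83}, 4452 (1999).
\bibitem{Supp} See the supplemental material below.
\bibitem{BlackBox} J. Sj\"ostrand and M. Zworski, J. Amer. Math. Soc. {\bf 4}, 729 (1991).
\bibitem{Combes} J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251 (1973).
\bibitem{Grad} H. Grad, in {\it Rarefied Gas Dynamics}, Vol. I, edited by J. A. Laurmann (Academic, New York, 1963), p. 26; R. E. Caflisch, Commun. Math. Phys. {\bf 74}, 71 (1980).
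\bibitem{WernerCastin} F. Werner and Y. Castin, Phys. Rev. A {\bf 74}, 053604 (2006).
\bibitem{Abel} R. Gorenflo and S. Vessella, {\it Abel Integral Equations} (Springer, Berlin, 1991).
\bibitem{Elliott} E. Elliott, J. A. Joseph, and J. E. Thomas, Phys. Rev. Lett. {\bf 112}, 040405 (2014); {\bf 113}, 020406 (2014).
\bibitem{HouPitaevskii} Y.-H. Hou, L. P. Pitaevskii, and S. Stringari, Phys. Rev. A {\bf 87}, 033620 (2013).
\end{thebibliography}

\widetext
\appendix
\section{Supplemental Material}

This material contains the proofs of Eqs.~\ref{eq:main}--\ref{eq:err2} and of the inversion formula. We begin by stating the assumptions and expressing $\langle\alpha_S\rangle$ as a stress response. Next, we bound the disturbance that travels inward from the corona and use this bound to separate the corona from the core. We then derive the inversion and discuss large-amplitude expansion. The treatment of the core as a black box is borrowed from scattering theory~\cite{BlackBox}, the use of a spatial weight from Ref.~\cite{Combes}, and the analysis of the collision kernel from Grad and Caflisch~\cite{Grad}.

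\subsection{Linear Response}

\subsubsection{Conservation Laws}

Small departures from equilibrium form a real Hilbert space, in which $(\psi,\psi)/2$ is the excess free energy. As usual, an observable $O$ is identified with the state produced by adding $-O$ to the equilibrium Hamiltonian, and its expectation value in the state $\psi$ is $(O,\psi)$. Free evolution is given by $\partial_t\psi=-\cL\psi$. We need three observables: $Q=\sum mxy$, $J=\sum(xp_y+yp_x)$, and the volume integral $\Pi$ of the $xy$ stress. The description is coarse-grained, so that $\Pi$ has a finite norm. None of our bounds depends on the size of this norm in the core.

{\it Assumption (i).} The evolution satisfies $\|e^{-t\cL}\|\le1$. Time reversal $\Theta$ is a symmetric involution with $\Theta\cL\Theta=\cL^\dagger$, under which $Q$ and $\Pi$ are even and $J$ is odd. Further,
\begin{equation}
\cL Q=J,\qquad \cL J=2\Pi-\Omega^2Q,\qquad (Q,\Pi)=0,\qquad (J,J)=I\equiv mN\langle x^2+y^2\rangle .
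\label{eq:cons}
\end{equation}
These relations express number conservation, momentum conservation, isotropy of the equilibrium stress, and the $f$-sum rule. They are the same in the normal and superfluid phases.

Time reversal gives $\cL^\dagger Q=-J$, $\cL^\dagger J=\Omega^2Q-2\Pi$, and $(J,Q)=(J,\Pi)=0$. Hence $I=(\cL Q,J)=\Omega^2(Q,Q)$. After the perturbation is switched on, $(\partial_t+\cL)\psi=\varepsilon J$ with $\psi(0)=0$. Let $\cR$ be the operator that solves $(\partial_t+\cL)\cR a=a$ with zero initial value, and let $g(t)=\sin(\Omega t)/\Omega$. Substitution shows that
\begin{equation}
\psi=\varepsilon\,[\,(1-\cos\Omega t)\,Q+g\,J-2\psi_1],\qquad \psi_1=\cR(g\Pi).
\end{equation}
The adjoint relations give $(\partial_t^2+\Omega^2)(Q,\psi_1)=2(\Pi,\psi_1)$, with zero initial data. Therefore,
\begin{equation}
(Q,\psi)=\varepsilon\left[\frac{I}{\Omega^2}(1-\cos\Omega t)-4B(t)\right],\qquad
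B(t)=\int_0^t dt'\,g(t-t')\,\big(\Pi,\psi_1(t')\big).
\end{equation}
The convolution of $g$ with itself is $g*g=(\sin\Omega t-\Omega t\cos\Omega t)/(2\Omega^3)$, which is positive for $0<\Omega t\le\pi$. Comparison with Eq.~\ref{eq:def} yields the exact relation $N\hbar\langle\alpha_S\rangle=B/(g*g)$.

For a spherical trap of frequency $\omega$, consider a cloud prepared in equilibrium with the perturbation on and then released completely. Free expansion of a UFG for a time $t_e$ is equivalent, up to an isotropic dilation, to evolution in the unperturbed trap for a time $t=\omega^{-1}\arctan\omega t_e$~\cite{WernerCastin}. With the dilation removed, the signal is the static response $\varepsilon I/\Omega^2$ minus $(Q,\psi)$. It therefore measures the same $\langle\alpha_S\rangle$.

\subsubsection{Scaled Equations}

We now measure time in units of $1/\bar\omega$, velocities $\mathbf v$ in units of $(k_BT/m)^{1/2}$, and inner products in units of $\hbar\bar\omega\Lambda^3$. The scaled coordinates are $\xi_i=\omega_ix_i(m/k_BT)^{1/2}$, and we define
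\begin{equation}
\gamma(\boldsymbol\xi)=\Lambda z=\gamma_0\,e^{-\xi^2/2},\qquad
d\bar\xi=\frac{d^3\boldsymbol\xi}{(2\pi)^{3/2}},\qquad
M(\mathbf v)=\frac{e^{-v^2/2}}{(2\pi)^{3/2}}.
\end{equation}
With these definitions, $d^3\mathbf r\,\eta=\hbar\Lambda^3\,h\,d\bar\xi$. For functions of $u=\xi^2/2$, we have $d\bar\xi=(2/\sqrt\pi)\,u^{1/2}du$. We denote the scaled form of $\Pi$ by $S$. Then $G=B/(g*g)$, with $B$ evaluated in scaled units.

In the dilute gas, we write the distribution function of each spin state as $f_0(1+\phi)$, with $f_0$ the equilibrium distribution, and set $F=(2\gamma M)^{1/2}\phi$. The inner product becomes $\int d\bar\xi\,d^3\mathbf v\,FF'$. For the unitary cross section $\sigma_{\uparrow\downarrow}=16\pi\hbar^2/(mv_{\rm rel})^2$, the generator is
\begin{equation}
\cL_B=\cA+\gamma L,\qquad
\cA=\sum_i\frac{\omega_i}{\bar\omega}\left(v_i\frac{\partial}{\partial\xi_i}-\xi_i\frac{\partial}{\partial v_i}\right),
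\end{equation}
\begin{equation}
L(M^{1/2}\phi)=c_0M^{1/2}\int d^3\mathbf v_1\,\frac{M(\mathbf v_1)}{|\mathbf v-\mathbf v_1|}\int\frac{d\mathbf n}{4\pi}\,(\phi+\phi_1-\phi'-\phi_1'),\qquad c_0=4\sqrt{2/\pi}.
\end{equation}
Here, primes denote the velocities after scattering into the direction $\mathbf n$. The stress is $S=\gamma^{1/2}S_0$, with $S_0=(2M)^{1/2}v_xv_y$, and the exact two-body viscosity is $h_\infty=\int d^3\mathbf v\,S_0L^{-1}S_0$. Both $\cL_B$ and $S$ depend on the cloud only through $\gamma_0$. We call the system governed by $\cL_B$ in all of space the reference gas. Its value of $G$ defines $G_B(\gamma_0)$.

\subsubsection{Core and Exterior}

Let $\ell=\ln(\gamma_*/\gamma)$, so that the core is the region $\ell<0$. If $\gamma_0<\gamma_*$, there is no core and Eq.~\ref{eq:main} holds with $\Phi=\Delta=0$. We therefore take $\gamma_*\le\gamma_0\le\gamma_*^p$, for some fixed $p$. We also take $q_0$ to be bounded above, and $h$ to be bounded for $q\le q_0$. Constants $C$ may depend on these bounds, on the trap shape, on $t$, and on $\kappa$, but not on $\Lambda$ or $z_*$. With $U\equiv\ln\gamma_0$, every power of $U$, and also $e^{C\sqrt U}$, is at most $C\gamma_*^\kappa$.

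{\it Assumption (ii).} The state space is the orthogonal sum of an arbitrary core space and the space of functions $F(\boldsymbol\xi,\mathbf v)$ on $\ell>0$. On the latter, $\Theta$ reverses $\mathbf v$, $S=\gamma^{1/2}S_0$, and $h=h_\infty$. If $F$ is in the domain of $\cL_B$ and vanishes for $\ell<1$, then it is in the domain of $\cL$, and $\cL F=\cL_BF$.

We fix two smooth step functions of $\ell$, each equal to unity on the core. The function $\chi_1$ falls from 1 to 0 on $1\le\ell\le2$, and $\chi$ falls from 1 to 0 on $2\le\ell\le3$. We split the drive into interior and exterior parts,
\begin{equation}
gS=a+b,\qquad a=g\,\chi S,\qquad b=g\,(1-\chi)S .
\end{equation}
For two time-dependent states, we define
\begin{equation}
[a,b]=\int_0^tdt'\,\big(\Theta a(t-t'),\,b(t')\big).
\end{equation}
This form is symmetric, and $\Theta\cL\Theta=\cL^\dagger$ implies $[a,\cR b]=[\cR a,b]$. In this notation, $B=[gS,\cR(gS)]$. Below, the norm of a time-dependent state means its maximum on $[0,t]$, unless the state appears in a differential inequality. Assumption (i) gives $\|\cR a\|\le t\|a\|$.

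{\it Assumption (iii).} The response to the interior drive has its Navier-Stokes value,
\begin{equation}
\Big|\,[a,\cR a]-(g*g)\int d\bar\xi\,\chi^2h\,\Big|\le\delta_{\rm NS},
\label{eq:NS}
\end{equation}
with $\delta_{\rm NS}\to0$ as $\gamma_*\to\infty$. In addition, the work done by this drive is at most a constant times its Navier-Stokes scale, $\int d\bar\xi\,\chi^2h\le CU^{3/2}$. Since the stored free energy cannot exceed the work, $\|\cR a\|^2\le CU^{3/2}$.

\subsubsection{Local Relaxation}

Assumption (iii) can be derived when the stress relaxes locally. By this we mean that $\cL=\cA+\cC$, where the collision term $\cC$ acts at each point separately and $\cA$ now denotes the reversible dynamics, and that the Chapman-Enskog state $\varphi=\cC^{-1}S$ satisfies
\begin{equation}
(\chi S,\chi\varphi)=\int d\bar\xi\,\chi^2h,\qquad
\|\chi\varphi\|+\|\cA\chi\varphi\|\le C\gamma_*^{-1/2+\kappa}.
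\label{eq:local}
\end{equation}
The first relation is the local Kubo formula. The second holds when $\varphi$ is $\gamma^{-1/2}$ times a sufficiently regular function of $q$. For example, in two-fluid hydrodynamics with a relaxing stress, $\varphi$ is a pure shear stress, and $\cA\varphi$ is the force that its gradient exerts on the normal component. The core then satisfies the bound if $h$ has bounded slope and the normal fraction stays away from zero. Any positive $h$ with bounded slope is also realized by the kinetic model $\cC=\gamma\,(h_\infty/h)L$.

Since $g(0)=0$, we have $\cR a=g\chi\varphi-\cR r_1$, where $r_1=\dot g\,\chi\varphi+g\,\cA\chi\varphi$. It follows that $[a,\cR a]=(g*g)\int d\bar\xi\,\chi^2h-[\cR a,r_1]$. Using Eq.~\ref{eq:local}, we obtain
\begin{equation}
\|\cR a\|\le C\gamma_*^{-1/2+\kappa},\qquad \delta_{\rm NS}\le C\gamma_*^{-1+2\kappa}.
\label{eq:localbounds}
\end{equation}

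\subsection{Removal of the Corona}

\subsubsection{Collision Operator}

We write $\hat v=(1+v^2)^{1/2}$, and similarly for other vectors. The norm $\|\cdot\|_v$ is taken over velocities only. The collision operator is $L=\nu-K$, where $\nu=c_0\,{\rm erf}(v/\sqrt2)/v$ lies between two positive multiples of $1/\hat v$. To find the kernel of $K$, we use $\mathbf V=\mathbf v'-\mathbf v$ and $\mathbf w=\mathbf v_1'-\mathbf v$ as integration variables in the gain term. Then $\mathbf w\perp\mathbf V$, $|\mathbf v-\mathbf v_1|^2=V^2+w^2$, and $d^3\mathbf v_1\,d\mathbf n=4\,d^3\mathbf V\,d^2\mathbf w/(V|\mathbf v-\mathbf v_1|)$, which is the Carleman representation. With $\mathbf c=(\mathbf v+\mathbf v')/2$, the result is
\begin{equation}
k(\mathbf v,\mathbf v')=c_0\,\frac{e^{-V^2/8}}{V}\left[\frac2\pi\int_{\mathbf w\perp\mathbf V}d^2\mathbf w\,\frac{M(\mathbf c+\mathbf w)}{V^2+w^2}-M(\mathbf c)\right].
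\label{eq:kernel}
\end{equation}
The region $w\ge\max(1,c/2)$ contributes at most $C\hat c^{-2}$ to the integral. In the remaining disk, $M(\mathbf c+\mathbf w)\le Ce^{-c^2/8}$, and the integral of $(V^2+w^2)^{-1}$ is at most $C(1+|\ln V|+\ln\hat c)$. Since $\hat v,\hat v'\le C\hat c\,\hat V$, we find
\begin{equation}
|k|\le\frac{\Psi(V)}{\hat v\,\hat v'},\qquad |\nabla_{\mathbf v}k|\le\frac{\Psi(V)}{V},\qquad
\Psi(V)=C\,e^{-V^2/10}\,\frac{1+|\ln V|}{V}.
\label{eq:kbound}
\end{equation}
For the gradient, we use $\nabla_{\mathbf v}=\frac12\nabla_{\mathbf c}-\nabla_{\mathbf V}$. The derivative in $\mathbf c$ replaces $M$ by $\nabla M$. The radial derivative in $\mathbf V$ gives a factor of at most $C(V+1/V)$. The angular derivative rotates the plane of integration, and changes the integral at a rate of at most $V^{-1}\int d^2\mathbf w\,|\nabla M(\mathbf c+\mathbf w)|/w\le C/V$. Both $\Psi$ and $\Psi/V$ are integrable against every power of $\hat V$, and $\Psi$ is square integrable.

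Equation~\ref{eq:kbound} has two consequences. First, $\nu^{-1/2}K\nu^{-1/2}$ is compact. Its restriction to $v,v'\le v_0$ is Hilbert-Schmidt, and the rest has norm $O(v_0^{-1/2})$. By the $H$ theorem, $L\ge0$, and its null space consists of the five collision invariants. Compactness then gives a constant $c_1>0$ such that
\begin{equation}
\int d^3\mathbf v\,FLF\ge c_1\|\nu^{1/2}F^\perp\|_v^2 .
\label{eq:gap}
\end{equation}
Here, $F=F^\parallel+F^\perp$, and $F^\parallel$ is the $\nu$-weighted projection onto the invariants. These are gaussian, so $\|\hat v^jF^\parallel\|_v\le C_j\|F\|_v$ for every $j$.

Second, $S_0$ is orthogonal to the invariants. Hence $L\varphi_0=S_0$ has a solution with $\|\nu^{1/2}\varphi_0\|_v<\infty$. In the equation $\varphi_0=\nu^{-1}(S_0+K\varphi_0)$, the operator $\nu^{-1}K$ gains one power of $\hat v$, by Eq.~\ref{eq:kbound} and Young's inequality. Iterating, and then differentiating once, we obtain
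\begin{equation}
\|\hat v^j\varphi_0\|_v+\|\hat v^j\nabla_{\mathbf v}\varphi_0\|_v<\infty\qquad\mbox{for every }j.
\label{eq:phi0}
\end{equation}
For the reference gas, $\varphi=\gamma^{-1/2}\varphi_0$. Equation~\ref{eq:phi0} gives $\|\chi\varphi\|^2+\|\cA\chi\varphi\|^2\le CU^{5/2}/\gamma_*$. The reference gas therefore satisfies Eqs.~\ref{eq:local} and \ref{eq:localbounds}, with $h=h_\infty$.

\subsubsection{Screening}

Let $F_b=\cR_Bb$ be the response of the reference gas to the exterior drive. We prove that it is small near the core,
\begin{equation}
\|\hat vF_b\|_{\ell\le2}\le C\gamma_*^{-1/2+\kappa}\qquad\mbox{for every }\kappa>0.
\label{eq:screen}
\end{equation}
We first subtract a regularized Chapman-Enskog term. With $\sigma=(1-\chi)\,\gamma^{1/2}/(1+\gamma)$, we write $F_b=g\sigma\varphi_0+R$. Then $F_b=R$ for $\ell\le2$, $R(0)=0$, and
\begin{equation}
(\partial_t+\cL_B)R=Y,\qquad Y=g\sigma S_0-(\partial_t+\cA)(g\sigma\varphi_0).
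\label{eq:R}
\end{equation}
By Eq.~\ref{eq:phi0}, $\|\hat v^jY\|_v\le C_j\,\hat\xi\,\gamma^{1/2}/(1+\gamma)$. Since $\int d\bar\xi\,\hat\xi^{2j}\min(1,\gamma)\le C_jU^{j+3/2}$, it follows that
\begin{equation}
\|(1+\gamma)^{1/2}P_jY\|^2\le C_jU^{j+5/2},\qquad P_j\equiv(1+\xi^2+v^2)^{j/2}.
\label{eq:Y}
\end{equation}
In particular, $\|R\|^2\le CU^{5/2}$.

Next, we bound the number of fast atoms. The weight $P_j$ commutes with $\cA$, and $P_j(\boldsymbol\xi,\mathbf v)\le C_j\hat V^jP_j(\boldsymbol\xi,\mathbf v')$. Equation~\ref{eq:kbound} then gives
\begin{equation}
\int d^3\mathbf v\,P_j^2R\,LR\ge\int d^3\mathbf v\,(\nu-C_j\hat v^{-2})P_j^2R^2\ge-C_j\,\hat\xi^{2j}\|R\|_v^2 .
\end{equation}
The last step holds because $\nu-C_j\hat v^{-2}$ is negative only on a bounded set of velocities. As $\gamma\,\hat\xi^{2j}\le C_j\gamma_0$, Eq.~\ref{eq:R} yields $\frac12\partial_t\|P_jR\|^2\le C_j\gamma_0\|R\|^2+\|P_jR\|\,\|P_jY\|$. Hence,
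\begin{equation}
\|P_jR\|\le C_j\gamma_0\qquad\mbox{for every }j.
\label{eq:moments}
\end{equation}
To ensure that all integrals are finite, this argument is applied to $\min(P_j,P)$, which has the same two properties, and then $P\to\infty$.

Finally, we introduce a spatial weight that grows toward the center. For $0<\kappa<1/2$, let $\gamma_1=\gamma_*^\kappa$ and
\begin{equation}
W^2=\min\{\max(1,\gamma/\gamma_1),\,\gamma_*/\gamma_1\}.
\end{equation}
This weight commutes with $L$ and satisfies $W^2\le1+\gamma$. It varies only where $\gamma\ge\gamma_1$. In that region $\xi^2\le2U$, so that $|\cA W^2|\le C\sqrt U\,v\,W^2$. Multiplying Eq.~\ref{eq:R} by $W^2R$ and using Eq.~\ref{eq:gap}, we obtain
\begin{equation}
\frac12\partial_t\|WR\|^2+c_1\int d\bar\xi\,\gamma W^2\|\nu^{1/2}R^\perp\|_v^2
\le\|WR\|\,\|WY\|+C\sqrt U\int_{\gamma\ge\gamma_1}d\bar\xi\,W^2\|v^{1/2}R\|_v^2 .
\label{eq:energy}
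\end{equation}
In the last term, we separate $R^\parallel$ and split $R^\perp$ at the speed $v_m=\gamma_1^{1/4}$. Using $\nu^{-1}\le C\hat v$,
\begin{equation}
\|v^{1/2}R\|_v^2\le C\|R\|_v^2+Cv_m^2\|\nu^{1/2}R^\perp\|_v^2+C_jv_m^{1-2j}\|\hat v^jR\|_v^2 .
\end{equation}
For large $\gamma_*$, we have $C\sqrt U\,v_m^2\le c_1\gamma_1\le c_1\gamma$, so the second term is absorbed by the left side of Eq.~\ref{eq:energy}. By Eq.~\ref{eq:moments}, the third term contributes at most $C_j\sqrt U\,\gamma_*\gamma_0^2\,v_m^{1-2j}$. This is bounded when $j$ is chosen large enough, depending on $\kappa$ and $p$. With Eq.~\ref{eq:Y}, we are left with
\begin{equation}
\partial_t\|WR\|^2\le C\sqrt U\,\|WR\|^2+CU^{5/2},
\end{equation}
so that $\|WR\|^2\le CU^{5/2}e^{C\sqrt U\,t}\le C\gamma_*^\kappa$.

For $\ell\le2$, $W^2\ge e^{-2}\gamma_*^{1-\kappa}$, and therefore $\|R\|_{\ell\le2}\le C\gamma_*^{-1/2+\kappa}$. Splitting once more, at $\hat v=\gamma_*^\kappa$, gives
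\begin{equation}
\|\hat vR\|_{\ell\le2}\le\gamma_*^\kappa\|R\|_{\ell\le2}+\gamma_*^{-\kappa(j-1)}\|P_jR\|\le C\gamma_*^{-1/2+2\kappa}
\end{equation}
for large $j$. As $\kappa$ is arbitrary, this proves Eq.~\ref{eq:screen}.

\subsubsection{Separation of the Response}

We now transfer the reference solution to the actual cloud by defining $X=(1-\chi_1)F_b$. This state vanishes for $\ell<1$, so assumption (ii) applies to it. Since $(1-\chi_1)b=b$,
\begin{equation}
(\partial_t+\cL)X=b+r,\qquad r=-(\cA\chi_1)F_b .
\end{equation}
The residual $r$ is confined to $1\le\ell\le2$, where $|\cA\chi_1|\le C\sqrt U\,v$. Equation~\ref{eq:screen} gives $\|r\|\le C\gamma_*^{-1/2+\kappa}$ for every $\kappa>0$.

The response of the actual cloud to the exterior drive is $\cR b=X-\cR r$. By reciprocity,
\begin{eqnarray}
[a,\cR b]&=&[a,X]-[\cR a,r],\nonumber\\
{}[b,\cR b]&=&[b,X]-[\cR b,r]=[b,X]-[X,r]+[\cR r,r].
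\end{eqnarray}
Inserting these relations into $B=[a,\cR a]+2[a,\cR b]+[b,\cR b]$, we obtain the identity
\begin{equation}
B=[a,\cR a]+\big\{2[a,X]+[b,X]-[X,r]\big\}-2[\cR a,r]+[\cR r,r].
\label{eq:split}
\end{equation}
The terms in braces involve only the reference solution and the drive in the exterior. They are {\it the same for every core}, including that of the reference gas. The last two terms are bounded by $2t\|\cR a\|\,\|r\|+t^2\|r\|^2$.

We subtract from Eq.~\ref{eq:split} the same identity for the reference gas, and the braces cancel. For the first term, we use Eq.~\ref{eq:NS} in the actual cloud and Eq.~\ref{eq:localbounds} in the reference gas. As $h=h_\infty$ wherever $\chi\ne1$,
\begin{equation}
\int d\bar\xi\,\chi^2(h-h_\infty)=\int d\bar\xi\,(h-h_\infty)=\Phi(q_0).
\end{equation}
Dividing by $g*g$ yields Eq.~\ref{eq:main}, with
\begin{equation}
|\Delta|\le C\left(\delta_{\rm NS}+\|\cR a\|\,\gamma_*^{-1/2+\kappa}+\gamma_*^{-1+2\kappa}\right).
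\end{equation}
Assumption (iii) gives $\|\cR a\|\le CU^{3/4}$, which proves Eq.~\ref{eq:err1}. For local relaxation, Eq.~\ref{eq:localbounds} proves Eq.~\ref{eq:err2}. In each case we have relabeled the arbitrary exponent $\kappa$.

\subsection{Inversion Method}

We assume that $h-h_\infty=O(z)$ as $z\to0$, so that all of the following integrals converge absolutely. Define the fractional integral~\cite{Abel}
\begin{equation}
(\mathcal I^sF)(q)=\frac1{\Gamma(s)}\int_0^\infty du\,u^{s-1}F(q-u),\qquad \mathcal I^s\mathcal I^{s'}=\mathcal I^{s+s'}.
\end{equation}
Equation~\ref{eq:Phi} states that $\Phi=\mathcal I^{3/2}(h-h_\infty)$. Likewise, $N/\Lambda^3=\mathcal I^{3/2}f$, which gives the formula for $\alpha_2$ in the main text. The function $H=\mathcal I^{1/2}\Phi=\mathcal I^2(h-h_\infty)$ satisfies $H''=h-h_\infty$. Thus $\Phi$ determines $h$ uniquely, and
\begin{equation}
\bar h_d(q)\equiv\int_{-d}^d\frac{ds}{d}\left(1-\frac{|s|}{d}\right)h(q+s)=h_\infty+\frac{H(q+d)-2H(q)+H(q-d)}{d^2}.
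\end{equation}
Inserting $H(q)=\pi^{-1/2}\int dq'\,(q-q')_+^{-1/2}\Phi(q')$ and setting $q'=q-sd$ produces the kernel $D(s)$. Its integral vanishes, because
\begin{equation}
\int_{-1}^{s}ds'\,D(s')=2\left[(s+1)^{1/2}-2s^{1/2}+(s-1)^{1/2}\right]\to0\qquad\mbox{as }s\to\infty.
\end{equation}
We may therefore subtract $\Phi(q)$ under the integral, which proves Eq.~\ref{eq:inv}.

The kernel is positive for $-1<s<0$ and, by convexity, for $s>1$. It is negative for $0<s<1$, where its integral is $2\sqrt2-6$. Hence $\int ds\,|D|=12-4\sqrt2<3.58\sqrt\pi$, which gives the first term of Eq.~\ref{eq:inverr}. The mean of $|s|$ over the triangular window is $d/3$, which gives the second. The sum is smallest at $d\simeq3.04\,(\delta/h'_m)^{2/5}$, where it is below $1.7\,(h'_m)^{3/5}\delta^{2/5}$.

If $\Phi$ is assembled from a chain of pairs, the error in an increment may grow as $\delta\,(1+|s|d)$. This adds only a term $C\delta\,d^{-1/2}$ to Eq.~\ref{eq:inverr}, since $D(s)$ decays as $s^{-5/2}$.

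\subsection{Large-Amplitude Expansion}

For release from an arbitrary harmonic trap, we return to physical units. The ideal flow is $u_i=a_ix_i$, where $a_i=\dot b_i/b_i$ and $\ddot b_i=\omega_i^2/[b_i(b_xb_yb_z)^{2/3}]$, in both phases~\cite{Elliott,HouPitaevskii}. Let $X_i=Nm\langle x_i^2\rangle$, and let $\Pi'_{ii}$ be the momentum flux in the frame moving with the ideal flow. The conservation laws give, without approximation,
\begin{equation}
\tfrac12\ddot X_i-a_i\dot X_i+a_i^2X_i=\int d^3\mathbf r\,\Pi'_{ii}.
\end{equation}
At unitarity, $\sum_i\ddot X_i$ is four times the conserved energy. The ideal solution $X_i(0)\,b_i^2$ has the same value of this sum. For that solution, the left side above is independent of $i$, by the virial theorem. The deviations $\delta X_i=X_i-X_i(0)\,b_i^2$ therefore satisfy $\sum_i\delta X_i=0$ and
\begin{equation}
\tfrac12\delta\ddot X_i-\left(a_i\,\delta\dot X_i-a_i^2\,\delta X_i\right)^\circ=\int d^3\mathbf r\,(\Pi'_{ii})^\circ,
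\label{eq:exp}
\end{equation}
where the circle denotes subtraction of the average over $i$. This exact equation is linear, has zero initial data, and has coefficients that depend only on the trap frequencies.

To evaluate its right side, we hold $z_*$ fixed and make two assumptions, which we have not derived from the nonlinear Boltzmann equation. First, the exterior equations have the Boltzmann scaling, unique solutions, and a finite signal speed. The core can then influence only a bounded comoving region, which we take to be independent of $\Lambda$. Second, the first-order Navier-Stokes expansion about the ideal flow is valid in that region as $\Lambda\to\infty$.

Outside the region, the actual cloud and the reference gas then have identical scaled stresses. Inside it, $(\Pi'_{ii})^\circ=-2a_i^\circ\,\eta$ to leading order. In the ideal flow, $q$ is constant along trajectories and $\lambda^3$ grows in proportion to the volume, so $\eta\,d^3\mathbf r$ is conserved~\cite{Cao,Elliott}. The scaled right sides of Eq.~\ref{eq:exp} for the two gases thus differ by a term proportional to $\Phi(q_0)$. By linearity,
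\begin{equation}
\frac{\bar\omega\,\delta X_i(t)}{\hbar\Lambda^3}=\Phi(q_0)\,Z_i(t)+Z_i^B(\gamma_0,t)+o(1).
\end{equation}
Here, $Z_i$ solves Eq.~\ref{eq:exp} with the right side replaced by $-2\bar\omega\,a_i^\circ$, and $Z_i^B$ is the result for the reference gas. Under these two assumptions, the corona again cancels between clouds of equal $\gamma_0$, and Eq.~\ref{eq:inv} applies to the measured mean square radii.

\end{document}
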